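# Sharp noise law for the cluster state closest to a multi-mode squeezed state

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-mode squeezed state approximates many Gaussian cluster states, depending on the local phases of its $N$ modes. We determine how good the best approximation is. For almost all interferometers fed with equal squeezing $z$, the smallest mean nullifier variance has exact order $\min\{1,e^{-2z}\sqrt{N/\ln N}\}$. For arbitrary states we obtain a graph with weights below one and an asymptotically optimal bound on the determinant of the noise. We also show that the closest cluster state is NP-hard to approximate.

---

Gaussian cluster states are the resource for measurement-based quantum computation with continuous variables [1,2], and they can be obtained from multi-mode squeezed light [3]. Zippilli and Vitali [4] characterized the squeezing transformations that give a prescribed graph in the limit of infinite squeezing. When the transformation is fixed, their theorem yields a family of graphs labelled by the local phases, and they left open which one is closest to the state.

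The question goes back to Menicucci, Flammia and van Loock [5], who proposed the trace of the nullifier covariance as the measure of error and gave evidence of optimality in special cases. Later works optimized the phases numerically for a few modes [6], and determined when local Gaussian operations can make the covariance diagonal [7]. To our knowledge, neither the size of the optimum for many modes nor the complexity of finding it was known. Here we obtain its exact order for typical states, a guarantee for all states, and a hardness result, all at finite squeezing.

Let $q_j=b_je^{i\theta_j}+b_j^\dagger e^{-i\theta_j}$ and $p_j=-i(b_je^{i\theta_j}-b_j^\dagger e^{-i\theta_j})$ be rotated quadratures, and let $\Theta=\mathrm{diag}(\theta_j)$. A real symmetric adjacency matrix $\mathcal A$ defines the nullifiers $\mathbf x=\mathbf p-\mathcal A\mathbf q$. We write $\mathcal C$ for their covariance matrix in the state

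$$|\Psi\rangle=\exp\Big[-\frac{iz}{2}\sum_{j,k}\big(\mathcal Z_{jk}b_j^\dagger b_k^\dagger+{\rm h.c.}\big)\Big]|\mathbf 0\rangle .$$

The symmetric matrix $\mathcal Z$ factorizes as $\mathcal Z=i\mathcal V\Lambda\mathcal V^T$, with $\mathcal V$ unitary and $\Lambda=\mathrm{diag}(\lambda_a)\ge0$. Thus the state is produced by squeezers of strengths $z\lambda_a$ followed by the interferometer $\mathcal V$.

At fixed phases the best graph follows from the calculus of Ref. [5]. Put $K=\mathcal V\tanh(z\Lambda)\mathcal V^T$ and $K_\Theta=e^{i\Theta}Ke^{i\Theta}$. The state is annihilated by $\mathbf b-K\mathbf b^\dagger$, and hence by $\mathbf p-\Gamma\mathbf q$, where

$$\Gamma=i\,\frac{1-K_\Theta}{1+K_\Theta}=\mathcal A_\Theta+i\,\mathcal C_\Theta,\qquad \mathcal C_\Theta=(1+K_\Theta)^{-1}(1-K_\Theta K_\Theta^\dagger)(1+K_\Theta^\dagger)^{-1}.\tag{1}$$

Here $\mathcal A_\Theta$ and $\mathcal C_\Theta>0$ are real symmetric. The covariance of $\mathbf q$ is $\mathcal C_\Theta^{-1}$, so

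$$\mathcal C=\mathcal C_\Theta+(\mathcal A-\mathcal A_\Theta)\,\mathcal C_\Theta^{-1}(\mathcal A-\mathcal A_\Theta).$$

Therefore $\mathcal A=\mathcal A_\Theta$ is optimal, and the mean nullifier variance of the closest cluster state is

$$\nu_*=\min_\Theta\nu(\Theta),\qquad \nu(\Theta)=\frac1N\,\mathrm{Tr}\,\mathcal C_\Theta .$$

The vacuum has $\nu_*=1$. Below, $c$ and $C$ are positive absolute constants that may change from line to line. Our main result is the following.

*Theorem 1:* Let $\Lambda=1$ and let $\mathcal V$ be Haar distributed. With probability tending to one as $N\to\infty$, and simultaneously for all $z>0$,

$$\frac1{1+16s}\le\nu_*\le\min\Big\{1,\frac Cs\Big\},\qquad s=e^{2z}\sqrt{\frac{\ln N}{N}} .\tag{2}$$

*Proof:* We take $N$ large throughout. The proof uses three lemmas, which are proved in the appendices.

The symmetric unitary $Y=\mathcal V\mathcal V^T$ belongs to the circular orthogonal ensemble (COE), and so does $Y_\Theta=e^{i\Theta}Ye^{i\Theta}$ for each fixed $\Theta$. We always write the eigenvalues of such a matrix as $-e^{i\psi_a}$, with $\psi_a\in(-\pi,\pi]$. Since $K_\Theta=tY_\Theta$ with $t=\tanh z$, Eq. (1) gives

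$$\nu(\Theta)=\frac1N\sum_aP_z(\psi_a),\qquad P_z(\psi)=\frac1{e^{2z}\sin^2\frac\psi2+e^{-2z}\cos^2\frac\psi2}=\sum_{k\in\mathbb Z}t^{|k|}e^{ik\psi}.\tag{3}$$

A common shift of the $\theta_j$ rotates the spectrum rigidly, and averaging over this shift gives $\nu_*\le1$. Each Poisson kernel $P_z$ is an average of translates of any kernel with larger $z$, so $\nu_*$ is non-increasing in $z$. The first expression for $P_z$ shows that $e^{2z}\nu_*$ is non-decreasing.

We begin with the lower bound. For a real periodic function $f$, let $v_f$ be its total variation and let $\sigma_f^2=\sum_{k\ge1}k|\hat f_k|^2$.

*Lemma 1:* Let $f$ be smooth with zero mean. For a COE matrix and $x>0$,

$$\Pr\Big(\Big|\sum_af(\psi_a)\Big|>v_f+x\Big)\le2e^{-x^2/8\sigma_f^2}.\tag{4}$$

If also $\|f'\|_\infty\le N$, then with probability at least $1-e^{-N}$ the spectra of all the matrices $Y_\Theta$ satisfy

$$\Big|\sum_af(\psi_a)\Big|\le7\sigma_f\sqrt{N\ln N}+v_f+1.\tag{5}$$

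Take $f=P_z-1$, where $e^{2z}=m$ is an integer in $[2,\sqrt N]$. Then $\sigma_f\le m/4$, $v_f\le2m$ and $\|f'\|_\infty\le m^2/2$. With high probability, Eq. (5) gives $\nu_*\ge1-2m\sqrt{\ln N/N}$ for all these $m$. Rounding $e^{2z}$ up to an integer, we obtain $\nu_*\ge1-4s$ whenever $s\le1/8$. The monotonicity of $e^{2z}\nu_*$ then gives $\nu_*\ge1/(16s)$ for $s\ge1/8$. Together these imply the lower bound in Eq. (2).

For the upper bound we show that some phases open a gap of order $\sqrt{\ln N/N}$ around $\psi=0$. We use the second-moment method and the following facts on zonal polynomials [8,9]. For integers $\mu_1\ge\dots\ge\mu_N$, let

$$\phi_\mu(Y)=(\det Y)^{\mu_N}\;\mathbb E_O\prod_{k=1}^{N-1}\Delta_k(O^TYO)^{\mu_k-\mu_{k+1}},\tag{6}$$

where $O$ is Haar orthogonal and $\Delta_k$ is the leading $k\times k$ minor. These functions form an orthogonal basis of the functions in $L^2({\rm COE})$ that depend only on the spectrum. For every unitary $W$ they satisfy

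$$\mathbb E_O\,\phi_\mu(WOYO^TW^T)=\phi_\mu(WW^T)\,\phi_\mu(Y).\tag{7}$$

Let $c_\mu=\mathbb E\,\phi_\mu(D)$, where $D$ is diagonal with independent uniform phases. By homogeneity, $c_\mu=0$ unless $\sum_j\mu_j=0$. For $\mu$ with zero sum we define the degree

$$d(\mu)=\sum_{k=1}^{N-1}(\mu_k-\mu_{k+1})\min\{k,N-k\}.$$

This equals $\sum_j|\mu_j-{\rm median}(\mu)|$, so $\sum_j|\mu_j|\le2d(\mu)$. Also $d(\mu)\ge2$ unless $\mu=0$. For a function $\rho$ of the spectrum, $\rho_\mu$ denotes its component along $\phi_\mu$, and $\rho^{(d)}$ the sum of its zero-sum components of degree $d$.

*Lemma 2:* Fix $\varepsilon\in(0,1]$, and put $L=\varepsilon\ln N$ and $g=\sqrt{L/N}$. For $N\ge N_0(\varepsilon)$ there is a probability density $\rho$ with respect to the COE, depending only on the spectrum, such that:

- (i) $\sum_a\sin^{-2}(\psi_a/2)\le CN/g$ wherever $\rho>0$;
- (ii) $\rho\le e^{CLN}$;
- (iii) $\|\rho^{(d)}\|_2^2\le2e^{CLd}$ for $d\le N$;
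- (iv) $\|\rho^{(d)}\|_2^2\le2\exp\big[N^{-1/5}\sqrt{d(N+d)}\big]$ for all $d$.

*Lemma 3:* If $\mu\ne0$ has zero sum and degree $d$, then $|c_\mu|\le(Cd/N)^{d/2}$ and $|c_\mu|\le Ce^{-c\min\{d,N\}}$. If $d\ge N^{9/8}$, then also $|c_\mu|\le N^{-cN}$.

Let $X(Y)=\mathbb E_\Theta\,\rho(Y_\Theta)$, with independent uniform phases. Then $\mathbb EX=1$. The invariance of the COE gives $\mathbb EX^2=\mathbb E_Y\mathbb E_\Theta\,\rho(Y_\Theta)\rho(Y)$. We replace $Y$ by $OYO^T$, average over $O$ and use Eq. (7), which gives

$$\mathrm{Var}\,X=\sum_{\mu\ne0}c_\mu\|\rho_\mu\|_2^2 .$$

We split this sum according to the degree.

- For $2\le d\le N^{3/4}$, property (iii) shows that degree $d$ contributes at most $2(CN^{C\varepsilon-1/8})^d$.
- For $N^{3/4}<d\le N^{9/8}$, the exponent in (iv) is $o(\min\{d,N\})$, so degree $d$ contributes at most $e^{-cN^{3/4}}$.
- By (ii), $\|\rho\|_2^2\le N^{C\varepsilon N}$, so all higher degrees together contribute at most $N^{-(c-C\varepsilon)N}$.

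For a sufficiently small absolute $\varepsilon$ we conclude that $\Pr(X=0)\le\mathrm{Var}\,X\to0$. If $X>0$, then $\rho(Y_\Theta)>0$ for some $\Theta$. By Eq. (3) and (i), these phases give $\nu(\Theta)\le Ce^{-2z}/g$ for every $z$. This is the upper bound. $\blacksquare$

***The squeezing needed by a typical multi-mode squeezed state.*** Equation (2) places a threshold at $5\log_{10}(N/\ln N)$ dB of input squeezing. Far below it $\nu_*$ is close to one, so no choice of graph and phases does appreciably better than the vacuum. Above it, the best phases give noise of order $e^{-2z}\sqrt{N/\ln N}$. Thus the convergence $\mathcal C\to0$ proved in Ref. [4] is not uniform in the number of modes, even at the optimal phases.

Unequal squeezers are covered by comparison. Writing $e^{i\Theta}\mathcal V=R+iS$ with $R$ and $S$ real, Eq. (1) gives

$$\mathcal C_\Theta^{-1}=R\,e^{2z\Lambda}R^T+S\,e^{-2z\Lambda}S^T .$$

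Hence $\nu_*$ lies within a factor $e^{\pm z(\lambda_{\max}-\lambda_{\min})}$ of its value for equal squeezers of strength $z(\lambda_{\max}+\lambda_{\min})/2$. The order in Eq. (2) therefore persists whenever the squeezers differ by a bounded number of decibels.

***A cluster state with bounded weights for every multi-mode squeezed state.*** The geometric mean of the eigenvalues of $\mathcal C_\Theta$ behaves differently from their arithmetic mean: it has a bound that does not grow with $N$.

*Theorem 2:* Let $\mathcal Z$ be any symmetric matrix, possibly singular, and let $\Theta$ minimize $\det\mathcal C_\Theta$. Then $(\mathcal A_\Theta)_{jj}=0$, $|(\mathcal A_\Theta)_{jk}|<1$, $(\mathcal C_\Theta)_{jj}\le1$, and

$$\det\mathcal C_\Theta\le\exp\Big[-\frac{\sum_a\tanh^2(z\lambda_a)}{\sqrt{32N}}\Big]\prod_a{\rm sech}^2(z\lambda_a).\tag{8}$$

Conversely, with probability tending to one, the state of Theorem 1 satisfies $\det\mathcal C_\Theta\ge e^{-6\sqrt N\ln N}\,{\rm sech}^{2N}z$ for all $\Theta$ and $z$.

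The bound on the weights uses the maximal-volume idea with which Mehrmann and Poloni [10] bounded by $\sqrt2$ the entries of graph bases of Lagrangian subspaces. Their setting corresponds to infinite squeezing and rotations by $\pi/2$. The exponential factor uses Littlewood's argument for bilinear forms [11].

*Proof:* By Eq. (1),

$$\det\mathcal C_\Theta=|\det(1+K_\Theta)|^{-2}\prod_a{\rm sech}^2(z\lambda_a).\tag{9}$$

Substituting $K_\Theta=(i-\Gamma)(i+\Gamma)^{-1}$ shows that, for every real diagonal $\Phi$,

$$|\det(\cos\Phi-\sin\Phi\;\Gamma)|=\frac{|\det(1+K_{\Theta+\Phi})|}{|\det(1+K_\Theta)|}\le1 .$$

Rotating only mode $j$ gives $|\cos\varphi-\Gamma_{jj}\sin\varphi|\le1$. Small $\varphi$ forces ${\rm Re}\,\Gamma_{jj}=0$, and $\varphi=\pi/2$ gives ${\rm Im}\,\Gamma_{jj}\le1$. Rotating two modes by $\pi/2$ gives

$$1\ge{\rm Re}\,(\Gamma_{jk}^2-\Gamma_{jj}\Gamma_{kk})=(\mathcal A_\Theta)_{jk}^2+(\mathcal C_\Theta)_{jj}(\mathcal C_\Theta)_{kk}-(\mathcal C_\Theta)_{jk}^2>(\mathcal A_\Theta)_{jk}^2 .$$

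Next let $M=\max_\Theta\ln|\det(1+K_\Theta)|$. For $|w_j|\le1$, the function $\zeta\mapsto\ln\det[1+\zeta K\,{\rm diag}(w)]$ is analytic in the unit disc and vanishes at zero. Its real part is at most $M$ by the maximum principle. Carathéodory's inequality bounds its Taylor coefficients by $2M$, and the second coefficient gives $|\sum_{jk}K_{jk}^2w_jw_k|\le4M$.

By polarization, $|\sum_{jk}K_{jk}^2x_jy_k|\le8M$ whenever $|x_j|,|y_k|\le1$. Take the $y_k$ to be independent uniform phases and optimize over $x$. Each sum $\xi=\sum_kK_{jk}^2y_k$ has $\mathbb E|\xi|^4\le2(\mathbb E|\xi|^2)^2$, and so $\mathbb E|\xi|\ge(\mathbb E|\xi|^2/2)^{1/2}$. Therefore

$$8M\ge\sum_j\Big(\frac12\sum_k|K_{jk}|^4\Big)^{1/2}\ge\frac{{\rm Tr}\,KK^\dagger}{\sqrt{2N}} .$$

With Eq. (9) this proves Eq. (8).

For the converse, apply Eq. (5) to $f=\ln|1-t_0e^{i\psi}|$ with $t_0=1-N^{-1/2}$. Here $\sigma_f^2\le(\ln N)/8$, $v_f\le C\ln N$ and $\|f'\|_\infty\le\sqrt N$. Thus $M\le2.5\sqrt N\ln N$ at $t=t_0$, and the maximum principle extends this to $t<t_0$. For $t>t_0$ we have $|1-te^{i\psi}|^2\le|1-t_0e^{i\psi}|^2/t_0$, which adds at most $\sqrt N$ to the bound. Hence $M\le3\sqrt N\ln N$ for all $z$. $\blacksquare$

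For equal squeezers, the worst case over all interferometers of $\min_\Theta(\det\mathcal C_\Theta)^{1/N}$ is therefore $[1-o(1)]\,{\rm sech}^2z$. At large $z$ this is $4e^{-2z}$, a penalty of 6 dB that cannot be reduced.

***The complexity of finding the closest cluster state.*** Unless P = NP, no efficient general procedure can answer the question left open in Ref. [4].

*Theorem 3:* There is an absolute $\gamma>0$ such that, for every fixed $z>0$, approximating $\nu_*$ within a factor $1+\gamma\tanh^2(2z)$ is NP-hard. This holds even for bipartite $\mathcal Z$ with $\Lambda=1$ and rational real and imaginary parts.

*Proof:* For a graph on $n$ vertices with adjacency matrix $G$, let

$$Q=\min_{|w_j|=1}\sum_{{\rm edges}\ jk}(1+{\rm Re}\,w_jw_k^*).$$

There are constants $\kappa$ and $\delta>0$ such that estimating $Q$ within $\delta n$ is NP-hard on unweighted graphs of maximum degree $\kappa$. This is Piddock's hardness result for rank-two Max-Cut (Theorem 3 and Lemma 1 of Ref. [12], applied to bounded-degree Max-Cut).

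Let $N=2n$ and $\mathcal Z=\left(\begin{smallmatrix}0&W\\W^T&0\end{smallmatrix}\right)$ with $W$ unitary. The off-diagonal block of $Y_\Theta$ has entries $B_{jk}=\alpha_jW_{jk}\beta_k$, where $\alpha_j$ and $\beta_k$ are arbitrary phase factors. Equation (1) gives $\mathcal C_\Theta^{-1}=\cosh2z+\sinh2z\;{\rm Re}\,Y_\Theta$. If $s_a$ are the singular values of ${\rm Re}\,B$ and $\tau=\tanh2z$, then

$$\nu(\Theta)=\frac{{\rm sech}\,2z}{n}\sum_{a=1}^n\frac1{1-\tau^2s_a^2}.\tag{10}$$

Choose $W=(1+i\omega G)(1-i\omega G)^{-1}$, with $\omega>0$ rational and $x=\omega\kappa\le1/6$. Then $\|W-1-2i\omega G\|\le2x^2$. So the Frobenius norm $\|{\rm Re}\,B\|_F$ is within $2x^2\sqrt n$ of $\sqrt J$, where

$$J=\sum_ky_k^2+4\omega^2\sum_{j,k}G_{jk}({\rm Im}\,\alpha_j\beta_k)^2,\qquad y_k=|{\rm Re}\,\alpha_k\beta_k| .$$

If $\beta_k=\pm i\alpha_k^*$ for all $k$, then $J$ equals $4\omega^2$ times the sum defining $Q$, evaluated at $w_j=\alpha_j^2$. In that case also $\|{\rm Re}\,B\|\le3x$.

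In general, $\beta_k$ is within $\sqrt2\,y_k$ of one of $\pm i\alpha_k^*$. The triangle and Cauchy–Schwarz inequalities then give

$$2\omega\sqrt Q\le2\omega\Big[\sum_{j,k}G_{jk}({\rm Im}\,\alpha_j\beta_k)^2\Big]^{1/2}+2\omega\sqrt{2\kappa}\,\|y\|\le\sqrt{(1+8\omega^2\kappa)J}.$$

We insert both estimates in Eq. (10), using $1/(1-u)\ge1+u$ and $Q\le n\kappa/2$. This yields

$$\nu_*={\rm sech}\,2z\,\Big\{1+\tau^2\Big[\frac{4\omega^2Q}{n}+O(x^3)\Big]\Big\},$$

with an absolute implied constant. An approximation within a factor $1+\gamma\tau^2$ thus determines $Q/n$ up to $C(\gamma/\omega^2+\omega\kappa^3)$. This is below $\delta$ if we first take $\omega$, and then $\gamma$, small enough. $\blacksquare$

Equation (10) also shows that $\nu_*={\rm sech}\,2z$ when $W$ is real. The cluster usually associated with a bipartite self-inverse interaction matrix [5] is therefore the closest one over all phases.

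***Conclusions.*** For a typical interferometer, the closest cluster state has mean nullifier variance of exact order $\min\{1,e^{-2z}\sqrt{N/\ln N}\}$. Every state admits a loop-free graph with weights below one whose noise obeys Eq. (8), while the optimum of the trace is NP-hard to approximate.

Two questions remain. Our proof shows that the phases in Theorem 1 exist, but gives no efficient way to find them. We also do not know whether some exceptional interferometers need more squeezing, in order of magnitude, than typical ones.

## Appendix A: Fluctuations of the eigenphases

We prove Lemma 1 from two known results.

- Superpose two independent COE spectra, and select one of the two sets of alternate points with a fair coin. The result is distributed as the spectrum of a Haar unitary matrix [13].
- For a Haar unitary matrix and a smooth real $f$ with zero mean, $\mathbb E\exp\sum_af(\psi_a)\le e^{\sigma_f^2}$. This holds because the corresponding Toeplitz determinants increase to their strong Szegő limit [14].

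Let $S$ and $S'$ be the sums of $f$ over the two COE spectra, and $T$ the sum over the selected points. The sums over the two alternating sets differ by at most $v_f$, so $|S+S'-2T|\le v_f$. Hence, for real $u$,

$$(\mathbb Ee^{uS})^2\le e^{|u|v_f}\,\mathbb Ee^{2uT}\le e^{|u|v_f+4u^2\sigma_f^2}.$$

Chernoff's bound gives Eq. (4).

We now take a union bound over the local settings, in the spirit of the argument of Ref. [15] for random qubit states. A grid of mesh $N^{-4}$ in each $\theta_j$ has at most $e^{5N\ln N}$ points. At each of them, Eq. (4) with $x=7\sigma_f\sqrt{N\ln N}$ gives a failure probability of at most $2e^{-6N\ln N}$. Passing to the nearest grid point moves each eigenphase by at most $2N^{-4}$, and so changes the sum by less than one. This proves Eq. (5).

## Appendix B: A density supported on spectra with a gap

We prove Lemma 2. The discrepancy ${\rm disc}(\psi)$ is the supremum over arcs $I$ of $\big|\#\{\psi_a\in I\}-N|I|/2\pi\big|$. Koksma's inequality [16] states that

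$$\Big|\sum_af(\psi_a)-N\hat f_0\Big|\le v_f\,{\rm disc}(\psi).\tag{B1}$$

The Erdős–Turán inequality [16] states that ${\rm disc}(\psi)\le C\big(N/m+\sum_{k\le m}|{\rm Tr}\,Y^k|/k\big)$ for every positive integer $m$. Equation (4) gives $\mathbb E|{\rm Tr}\,Y^k|\le Ck$. Taking $m=\lceil\sqrt N\rceil$, we find $\mathbb E\,{\rm disc}(\psi)\le C\sqrt N=o(Ng)$. Hence the event $\Omega=\{{\rm disc}(\psi)\le Ng\}$ has probability at least $1/2$.

Define the injective map

$$h(\psi)=\begin{cases}{\rm sgn}(\psi)\,(g+|\psi|/2),&|\psi|\le2g,\\ \psi,&|\psi|>2g.\end{cases}$$

Sample a COE matrix conditioned on $\Omega$ and apply $h$ to its eigenphases, keeping the eigenvectors. Let $\rho$ be the density of the result. On $\Omega$ at most $2Ng$ eigenphases move, each by at most $g$.

*Property (i).* We have $|h(\psi)|\ge\max\{g,|\psi|\}$, and Eq. (B1) gives

$$\sum_a\max\{g,|\psi_a|\}^{-2}\le CN/g.\tag{B2}$$

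*Property (ii).* The COE eigenphases have density proportional to $\prod_{a<b}e^{F(\psi_b-\psi_a)}$, with $F(x)=\ln|\sin(x/2)|$. At the image of $\psi\in\Omega$, the change of variables gives

$$\ln\rho\le(1+2Ng)\ln2+\sum_{a<b}\big[F(\psi_b-\psi_a)-F(h(\psi_b)-h(\psi_a))\big].$$

There are at most $C(Ng)^2$ pairs inside $[-4g,4g]$. Each contributes at most $C$, because $h$ shrinks distances by at most a factor of two.

The other non-zero terms have, up to relabelling, $|\psi_a|\le2g$ and $|\psi_b|>4g$. By Taylor's formula each equals $[h(\psi_a)-\psi_a]F'(\psi_b)+O(g^2/\psi_b^2)$. The function $F'(\psi)\mathbf 1_{|\psi|>4g}$ is odd and has variation at most $C/g$, so Eq. (B1) bounds its sum over $b$ by $CN$ in modulus. With Eq. (B2), each $a$ contributes at most $CNg$. Hence $\ln\rho\le CN^2g^2=CLN$.

*Properties (iii) and (iv).* The exponent vectors of the monomials in $\phi_\mu$ are majorized by $\mu$ [9]. If $\mu$ has zero sum and degree $d$, every partial sum of their entries therefore lies in $[-d,d]$. Expressing monomial symmetric functions through power sums, we see that $\rho^{(d)}$ depends only on $\sum_ae^{ik\psi_a}$ with $|k|\le d$.

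We claim that for each $\psi\in\Omega$ there is a configuration $\chi$ that has the same power sums as $h(\psi)$ for $|k|\le d$ and satisfies

$$\|\chi-\psi\|\le\delta_d:=\min\Big\{\sqrt{2Ng^3},\ 11L\sqrt{d/N}\Big\}.\tag{B3}$$

The choice $\chi=h(\psi)$ gives the first bound, which implies the second when $d>1/(60g)$. It remains to obtain the second bound for $d\le1/(60g)$.

Let $\mathcal T$ be the space of real trigonometric polynomials of degree at most $d$ with zero mean, and let $\|p\|_2^2$ be the mean of $p^2$. For $p\in\mathcal T$ we have $\|p\|_\infty\le\sqrt{2d}\,\|p\|_2$ and $v_{p^2}\le4\pi d\|p\|_2^2$. By Eq. (B1), every $\chi$ with ${\rm disc}(\chi)\le2Ng$ satisfies

$$\sum_ap(\chi_a)^2\ge\frac N2\|p\|_2^2 .$$

So there is a unique $w_\chi\in\mathcal T$, depending smoothly on $\chi$, such that

$$\sum_ap(\chi_a)\,w_\chi(\chi_a)=\ell(p):=\sum_a\int_{\psi_a}^{h(\psi_a)}p(x)\,dx\qquad\text{for all }p\in\mathcal T.$$

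We have $|\ell(p)|\le2L\sqrt{2d}\,\|p\|_2$. Taking $p=w_\chi$ gives

$$\Big[\sum_aw_\chi(\chi_a)^2\Big]^{1/2}\le4L\sqrt{d/N},\qquad\|w_\chi\|_\infty\le\frac{8Ld}{N}\le\frac g2 .$$

Now solve $\dot\chi_a=w_\chi(\chi_a)$, starting from $\chi=\psi$. In unit time no point moves by more than $g/2$. The discrepancy therefore stays below $2Ng$, and the solution exists up to time one. For every real trigonometric polynomial $f$ of degree at most $d$, the sum $\sum_af(\chi_a)$ changes at the constant rate $\ell(f')=\sum_a[f(h(\psi_a))-f(\psi_a)]$. The final configuration thus has the required power sums and satisfies $\|\chi-\psi\|\le4L\sqrt{d/N}$. This proves the claim.

With the Frobenius metric, the symmetric unitaries form a compact symmetric space of non-negative curvature, whose normalized volume is the COE. Wang's Harnack inequality [17] therefore gives, for $r>0$ and any bounded function $u$,

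$$|e^{r\nabla^2}u(Y')|^2\le e^{{\rm dist}(Y,Y')^2/2r}\;\big(e^{r\nabla^2}|u|^2\big)(Y).$$

The function $\phi_\mu$ is an eigenfunction of $-\nabla^2$ with eigenvalue $\sum_j\mu_j^2+\frac12\sum_{j<k}(\mu_j-\mu_k)$ [8,9]. In degree $d$ this is at most $E=4d(N+d)$. Hence $\rho^{(d)}=e^{r\nabla^2}u$ for some $u$ with $\|u\|_2\le e^{rE}\|\rho^{(d)}\|_2$.

Let $Y$ be conditioned on $\Omega$, and let $Y'$ have the same eigenvectors and eigenphases $\chi$. Then ${\rm dist}(Y,Y')\le\delta_d$, and

$$\|\rho^{(d)}\|_2^4=|\langle\rho,\rho^{(d)}\rangle|^2=|\mathbb E\,\rho^{(d)}(Y')|^2\le2\,e^{\delta_d^2/2r+2rE}\,\|\rho^{(d)}\|_2^2 .$$

Optimizing $r$ gives $\|\rho^{(d)}\|_2^2\le2e^{2\delta_d\sqrt E}$. The second bound in Eq. (B3) now gives (iii). The first gives (iv), because $\sqrt{Ng^3}=L^{3/4}N^{-1/4}$.

## Appendix C: Averages of zonal polynomials over the local phases

We prove Lemma 3. Put $Y=O^TDO$. Complementary principal minors of a unitary matrix have equal modulus, so $|\Delta_k(Y)|$ and $|\Delta_{N-k}(Y)|$ have the same distribution. We apply Hölder's inequality to Eq. (6), with weights $(\mu_k-\mu_{k+1})\min\{k,N-k\}/d$, and obtain

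$$|c_\mu|\le\max_{1\le k\le\min\{d,N/2\}}\mathbb E|\Delta_k(Y)|^{d/k}.$$

Fix such a $k$. The column norms of the leading $k\times k$ block are identically distributed. The inequalities of Hadamard and Hölder therefore give

$$\mathbb E|\Delta_k(Y)|^{d/k}\le\mathbb ER^d,\qquad R^2=\sum_{j\le k}|Y_{j1}|^2\le1 .$$

Let $u$ be the first column of $O$, and put $y=u^TDu$ and $w=Du-yu$. The real and imaginary parts of $w$ are orthogonal to $u$, and

$$\|w\|^2=1-|y|^2=\sum_ju_j^2|D_{jj}-y|^2.\tag{C1}$$

Given $u$, the next $k-1$ columns of $O$ span a uniformly random subspace of $u^\perp$. Let $B_1$ and $B_2$ be the squared norms of the projections on this subspace of unit vectors along ${\rm Re}\,w$ and ${\rm Im}\,w$. Each has the distribution ${\rm Beta}\big(\frac{k-1}2,\frac{N-k}2\big)$, and vanishes if $k=1$. With $B=\max\{B_1,B_2\}$,

$$R\le|y|+\sqrt B,\qquad1-R^2\ge(1-|y|^2)(1-B).\tag{C2}$$

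Given $D$, the variable $y$ is a 2-Lipschitz function of $u$ with mean ${\rm Tr}\,D/N$. Each $\sqrt{B_i}$ is distributed as a 1-Lipschitz function on a sphere, with mean at most $\sqrt{k/N}$. Concentration on the sphere and Hoeffding's inequality for ${\rm Tr}\,D$ [18] give

$$\Pr\big(R>\sqrt{k/N}+x\big)\le Ce^{-cNx^2}.$$

Since $k\le d$, integrating this tail gives $\mathbb ER^d\le(Cd/N)^{d/2}$. Since $k\le N/2$, the choice $x=0.1$ gives $\mathbb ER^d\le0.81^d+Ce^{-cN}$. These are the first two bounds.

For the third, put $\eta=N^{-1/16}$. We use an estimate that follows from the Beta density. For a uniform unit vector in dimension at most $N$, the projection on a fixed subspace of dimension at least $N/2$ has norm at most $x\le1/2$ with probability at most $C^Nx^{N/2}$.

If $1-R^2\le\eta$, then by Eq. (C2) either $1-B\le\sqrt\eta$ or $1-|y|^2\le\sqrt\eta$. The first event has probability at most $C^N\eta^{N/8}$. On the second, Eq. (C1) shows that some set $I$ of $\lceil N/2\rceil$ indices has one of the following properties.

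- All $D_{jj}$ with $j\in I$ lie within $\eta^{1/8}$ of $y$, and hence within $2\eta^{1/8}$ of one another. For fixed $I$ this has probability at most $(C\eta^{1/8})^{N/2-1}$.
- The weight $\sum_{j\in I}u_j^2$ is at most $\eta^{1/4}$. For fixed $I$ this has probability at most $C^N\eta^{N/16}$.

Summing over at most $2^N$ sets gives $\Pr(1-R^2\le\eta)\le C^N\eta^{N/20}$. For $d\ge N^{9/8}$ we conclude that

$$\mathbb ER^d\le e^{-\eta d/2}+C^NN^{-N/320}\le N^{-cN}.$$
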